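\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\dwp}{d_{\mathrm{WP}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\QED}{\hfill$\blacksquare$}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Degenerating Blaschke Products along Rays\\ in the Weil--Petersson Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McMullen defined a Weil--Petersson metric on the space of Blaschke products of degree $d$ with an attracting fixed point. We estimate the speed of the conjugacy on the unit circle and use it to answer three questions about this metric. For $d\ge3$ we determine the metric completion wherever the attracting multiplier stays away from the unit circle. It has a boundary of real codimension one, so it is not obtained by adding the geometrically finite parameters. This answers a question of Ivrii. For $d=2$ we compute the exact decay of the metric along every internal ray landing at a parabolic parameter, and disprove Ivrii's conjecture that the constant is universal. Finally, we show that the metric is not K\"ahler for any $d\ge3$, which answers a question of McMullen.
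\end{abstract}

\tableofcontents

\section{Introduction and main results}

\paragraph{Blaschke products.}
Fix $d\ge2$. To an unordered tuple $\ba=\{a_1,\dots,a_{d-1}\}$ in the unit disk $\D$ we associate
$$
f_\ba(z)=z\prod_{j=1}^{d-1}\frac{z+a_j}{1+\bar a_jz}.
$$
These maps form a space $\cB_d$, which we identify with the symmetric product $\D^{(d-1)}$. Each of them expands the unit circle and preserves its normalized Lebesgue measure $m$.

Let $\cH_d$ be the hyperbolic component containing $z^d$ in the space $\C^{d-1}$ of monic polynomials of degree $d$ fixing $0$. On the basin of $0$, a polynomial in $\cH_d$ is conformally conjugate to a Blaschke product. This gives a real analytic diffeomorphism $\cB_d\to\cH_d$, the {\it Bers embedding} (see \cite{Mi,HLP2}), and hence a complex structure on $\cB_d$. For $d=2$ it is the parametrization of the main cardioid by the multiplier $a=a_1$.

\paragraph{The Weil--Petersson metric.}
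Let $f_t$ be a smooth path in $\cB_d$ with $f_0=f$. There are conjugacies $h_t$ from $f$ to $f_t$ on the circle, continuous in $t$, with $h_0=\mathrm{id}$. Put
$$
\dot\phi:=\frac{d}{dt}\Big|_{t=0}\log|f_t'\circ h_t|,\qquad L:=\int\log|f'|\,dm .
$$
Following McMullen \cite{Mc1}, the {\it Weil--Petersson metric} is
\begin{equation}\label{eq_def}
\|\dot f\|^2:=\frac1L\,\lim_{n\to\infty}\frac1n\int\Big(\sum_{k=0}^{n-1}\dot\phi\circ f^k\Big)^2dm .
\end{equation}
Other normalizations differ from this one by a constant factor. For example, the one in \cite{I} is $3/16$ times \eqref{eq_def}. The metric is real analytic, and it induces a path distance $\dwp$ \cite{HLP2}. We write $\overline{\cB}_d$ for the completion of $(\cB_d,\dwp)$.

\paragraph{Three questions.}
The classical Weil--Petersson metric is K\"ahler, and its completion adds the noded surfaces \cite{Ma}. Ivrii \cite{I} proved that $\overline{\cB}_2$ contains the parabolic parameters of the main cardioid. He also proved that along the internal ray $a=e^{2\pi i(p/q+iy)}$, with $p/q$ in lowest terms,
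\begin{equation}\label{eq_Cq}
\|\partial_y\|^2=(C_q^2+o(1))\,q\,y^{-3/2}\qquad(y\to0)
\end{equation}
for some $C_q>0$. Here $q\,y^{-3/2}$ is the squared length of $\partial_y$ in his $\mathrm{SL}_2(\mathbb Z)$-invariant model metric $\rho_{1/4}$. We consider the following questions.
\begin{itemize}
\item[(Q1)] For $d\ge3$, are the points of $\overline{\cB}_d-\cB_d$ exactly the geometrically finite parameters in $\partial\cH_d$? (Ivrii \cite[\S1]{I}.)
\item[(Q2)] Is $C_q$ independent of $q$? (Ivrii's second conjecture in \cite[\S1]{I} says that it is.)
\item[(Q3)] Is the metric K\"ahler? (McMullen \cite{Mc1}. This is automatic for $d=2$.)
\end{itemize}
Recall that a polynomial is {\it geometrically finite} if each critical point in its Julia set has a finite orbit.

\paragraph{Main results.}
All three answers are negative. On the compact space $\overline\D^{(d-1)}$, let $\dist(\ba,\ba')$ be the minimum of $\max_j|a_j-a_j'|$ over all labelings. The power sums
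$$
s(\ba):=(s_1,\dots,s_{d-1}),\qquad s_k:=\sum_j(-a_j)^k,
$$
embed this space in $\C^{d-1}$. Let
$$
\cR_d:=\big\{\ba\in\overline\D^{(d-1)}:\ \min_j|a_j|<1\big\}.
$$
Thus all but one of the points $a_j$ are allowed to reach the circle.

\begin{thm}[Main Theorem]\label{thm_main}
Let $d\ge3$. The identity map of $\cB_d$ extends to a homeomorphism from $\cR_d$ onto an open subset of $\overline{\cB}_d$. On each compact subset of $\cR_d$ there is a constant $K>0$ such that
\begin{equation}\label{eq_main}
K^{-1}\,|s(\ba)-s(\ba')|\ \le\ \dwp(\ba,\ba')\ \le\ K\,\dist(\ba,\ba')^{1/4},
\end{equation}
and the exponent $1/4$ is optimal. A Cauchy sequence $f_n$ in $\cB_d$ converges to a point outside $\cR_d$ if and only if $|f_n'(0)|\to1$.
\end{thm}

This answers (Q1):

\begin{cor}[Geometrically Infinite Limits]\label{cor_infinite}
Let $d\ge3$.
\begin{enumerate}
\item[\rm(1)] Every $F\in\partial\cH_d$ with $|F'(0)|<1$ is the limit of the Bers images of a $\dwp$-Cauchy sequence. Uncountably many such $F$ are not geometrically finite.
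\item[\rm(2)] The set $\overline{\cB}_d-\cB_d$ contains a topological manifold of dimension $2d-3$. It admits no continuous injection into the set of geometrically finite parameters in $\partial\cH_d$.
\end{enumerate}
\end{cor}

The next two theorems answer (Q2) and (Q3).

\begin{thm}[Decay along Internal Rays]\label{thm_cusp}
For $d=2$ and every $p/q$, the asymptotic formula \eqref{eq_Cq} holds with
$$
C_q^2=\sqrt\pi\,\Big\{\frac25\,(2\log2-1)+\frac49\,(1-\log2)\Big(1-\frac1{q^2}\Big)\Big\}.
$$
In particular, $C_q$ is strictly increasing in $q$.
\end{thm}

\begin{thm}[Failure of the K\"ahler Property]\label{thm_Kahler}
The Weil--Petersson metric on $\cB_d$ is Hermitian. If $d\ge3$, it is not K\"ahler on any non-empty open set.
\end{thm}

\begin{remark}
{}~
\begin{itemize}
\item The method comes from Chen and Kawahira \cite{CK}, who treat quadratic Julia sets near a parabolic parameter. They write the speed of the conjugacy as a series of inverse derivatives, exploit a cancellation among $q$ consecutive terms (their Lemma G), and integrate along the ray to obtain H\"older continuity. We follow these steps. Their decomposition of orbits into S-cycles is replaced here by a comparison principle.
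\item The closest earlier work is \cite{I}. The existence of $C_q$ and the limiting vector field $\kappa$ of Section \ref{sec_C} are due to Ivrii. Our proof of Theorem \ref{thm_cusp} does not use his results. See \cite{HLP1} for a survey of related metrics.
\item The space $\overline\D^{(d-1)}$ was used by McMullen \cite{Mc2} to compactify $\cB_d$. What is new in Theorem \ref{thm_main} is its relation to $\dwp$.
\item Ivrii also asks for a description of all of $\overline{\cB}_d$. Theorem \ref{thm_main} provides one except at the points where $|f'(0)|\to1$. We do not classify those points.
\end{itemize}
\end{remark}

\paragraph{Structure of the paper.}
Section \ref{sec_formula} contains the derivative formula and turns \eqref{eq_def} into a single integral. In Section \ref{sec_main} we deduce Theorem \ref{thm_main} and Corollary \ref{cor_infinite} from Lemmas A and B, which are proved in Sections \ref{sec_A} and \ref{sec_B}. Section \ref{sec_cusp} derives Theorem \ref{thm_cusp} from Lemma C, which is proved in Section \ref{sec_C}. Theorem \ref{thm_Kahler} is proved in Section \ref{sec_Kahler}.

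\section{The derivative formula and the metric}\label{sec_formula}

\paragraph{Notation.}
\begin{itemize}
\item We write $z=e^{ix}$ and regard $f$ and $h_t$ as maps of $\mathbb R/2\pi\mathbb Z$. On the circle, a prime means $d/dx$.
\item A dot means $d/dt$ at $t=0$. We put $X:=\dot f$ and $u:=\dot h$. The function $u$ is continuous, since the Julia sets of hyperbolic maps move holomorphically.
\item The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken with respect to $m$.
\end{itemize}

\paragraph{The angular coordinate.}
We have
\begin{equation}\label{eq_angle}
f(x)=d\cdot x+2\sum_j\Im\log(1+a_je^{-ix}),\qquad
f'(x)=1+\sum_j\frac{1-|a_j|^2}{|e^{ix}+a_j|^2}.
\end{equation}
It follows that
\begin{equation}\label{eq_moments}
\int X\,dm=0,\qquad \int e^{ikx}f'\,dm=s_k\quad(k\ge1).
\end{equation}
By Jensen's inequality, $0<L\le\log d$, with equality at $f(z)=z^d$.

For a single point $a\ne0$, put $\e:=(1-|a|)/(1+|a|)$ and $x_0:=\arg(-a)$. The argument of $(z+a)/(1+\bar az)$ is then $\arg a+g(x-x_0)$ modulo $2\pi$, where
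\begin{equation}\label{eq_g}
g(x):=-2\arctan\Big(\e\cot\frac x2\Big),\qquad
P(x):=g'(x)=\frac{\e}{\sin^2\frac x2+\e^2\cos^2\frac x2}.
\end{equation}
Note that $\e\,\partial_\e g=\sin g$.

\paragraph{The derivative formula.}
For a continuous real function $v$, let $Tv:=v\circ f-f'v$. Differentiating $h_t\circ f=f_t\circ h_t$ and the definition of $\dot\phi$, we get
\begin{equation}\label{eq_basic}
Tu=X,\qquad \dot\phi=\frac{X'+f''u}{f'}.
\end{equation}

\begin{prop}[The Derivative Formula]\label{prop_formula}
Every continuous $v$ satisfies
$$
v=-\sum_{n=0}^\infty\frac{(Tv)\circ f^n}{(f^{n+1})'} .
$$
Consequently, if $W$ is continuous and $|Tv|\le-TW$, then $|v|\le W$.
\end{prop}

\paragraph{Proof.}
The series telescopes, and it converges because $\min f'>1$. All its weights are positive, which gives the comparison. \QED

\medskip
For $v=u$ this is the circle version of the formula used in \cite[\S3]{CK}. The next identity is standard for normalized potentials (see \cite{GKLM}).

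\begin{prop}\label{prop_L2}
We have $\int\dot\phi\,dm=0$ and $\|\dot f\|^2=\|\dot\phi\|_2^2/L$.
\end{prop}

\paragraph{Proof.}
Since every $f_t$ preserves $m$, for each $w$ we have
$$
\sum_{f(x)=w}\frac1{f_t'(h_t(x))}=1 .
$$
Differentiating gives $\sum_{f(x)=w}\dot\phi(x)/f'(x)=0$. Thus $\int\dot\phi\cdot(v\circ f)\,dm=0$ for every continuous $v$. Taking $v=1$ gives the first claim. Taking $v=\dot\phi\circ f^k$ shows that all cross terms in \eqref{eq_def} vanish. \QED

\section{Proof of the main theorem assuming two lemmas}\label{sec_main}

For $0<r<1$, define the compact set
$$
\cR(r):=\{\ba\in\cR_d:\ \min_j|a_j|\le r\}.
$$
Every compact subset of $\cR_d$ lies in some $\cR(r)$, and $\cB_d\cap\cR(r)$ is dense in $\cR(r)$. The constants in the following lemmas depend only on $d$ and $r$.

\paragraph{Lemma A.}
{\it Suppose that $\ba\in\cR(r)$, and that $|a_j|\le1-\delta$ and $|\dot a_j|\le1$ for all $j$, where $\delta>0$. Then $\|\dot f\|\le K_{\rm A}\,\delta^{-3/4}$.}

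\paragraph{Lemma B.}
{\it For every tangent vector at a point of $\cB_d\cap\cR(r)$, we have
$$
\|u\|_\infty\le K_{\rm B}\|\dot f\|
\quad\text{and}\quad
|u(x_1)-u(x_2)|\le K_{\rm B}\|\dot f\|\,|x_1-x_2|^{1/2}.
$$}

\paragraph{Proof of the main theorem: the upper bound.}
Fix $r$ and put $r':=(1+r)/2$. Let $\ba,\ba'\in\cB_d\cap\cR(r)$ and $\eta:=\dist(\ba,\ba')$. By Lemma A, the ray $t\mapsto t\ba$ $(0\le t\le1)$ has speed $O((1-t)^{-3/4})$. Hence
$$
\dwp(\ba,t\ba)=O((1-t)^{1/4}),
$$
and the same holds for $\ba'$. Taking $t=0$ settles the case $\eta>r'-r$.

If $\eta\le r'-r$, take $t=1-\eta$. Join $t\ba$ to $t\ba'$ by moving matched points along segments. This path stays in $\cR(r')$, and all its points have modulus at most $1-\eta$. By Lemma A its length is $O(\eta\cdot\eta^{-3/4})$. This proves the right half of \eqref{eq_main}. In particular, the identity extends to a continuous map $\iota:\cR_d\to\overline{\cB}_d$.

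\paragraph{The lower bound.}
By \eqref{eq_moments} and \eqref{eq_basic},
$$
\dot s_k=-ik\int e^{ikx}\,(u\circ f-f'u)\,dm,
\qquad\text{so}\qquad |\dot s_k|\le k(d+1)\|u\|_\infty .
$$
Lemma B now gives
\begin{equation}\label{eq_sdot}
|\dot s|=O(\|\dot f\|)\qquad\text{on }\cB_d\cap\cR(r').
\end{equation}
The compact sets $\cR(r)$ and $\{\min_j|a_j|\ge r'\}$ have disjoint images under $s$. So there is $c>0$ such that any path starting in $\cR(r)$, of length less than $c$, stays in $\cR(r')$. Since $s$ is bounded, \eqref{eq_sdot} yields the left half of \eqref{eq_main}.

\paragraph{The topology.}
By \eqref{eq_main}, the map $\iota$ is injective, and thus a homeomorphism on each $\cR(r)$. Any point of $\overline{\cB}_d$ at distance less than $c$ from $\iota(\cR(r))$ is a limit of points of $\cB_d\cap\cR(r')$. It therefore lies in $\iota(\cR(r'))$. Hence $\iota$ is a homeomorphism onto an open set.

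Recall that $|f'(0)|=\prod_j|a_j|$. If $f_n$ is Cauchy and $|f_n'(0)|\not\to1$, then a subsequence stays in some $\cR(r)$, and the limit lies in $\iota(\cR(r))$. Conversely, if $f_n\to\iota(\ba)$, then $|f_n'(0)|\to\prod_j|a_j|<1$.

\paragraph{Optimality of the exponent.}
Take $\ba^0\in\cR_d$ with exactly one point on the circle. For $\ba\in\cB_d$ near $\ba^0$, let $a$ be the point of $\ba$ close to the circle, with parameters $\e$ and $x_0$ as in \eqref{eq_g}. The point $a$ and the symmetric functions of the other points are holomorphic functions of $s$ near $s(\ba^0)$. By \eqref{eq_sdot}, their velocities are $O(\|\dot f\|)$. Thus $f(x)=G(x)+g(x-x_0)$, where $G$ has bounded second derivative and $\|\dot G'\|_\infty=O(\|\dot f\|)$. Moreover,
$$
X(x)=\dot G(x)+\frac{\dot\e}{\e}\sin g(x-x_0)-\dot x_0\,P(x-x_0).
$$

Let $x_\pm:=x_0\pm\sqrt\e$. Since $P$ is even and $\sin g(\pm\sqrt\e)\sim\mp4\sqrt\e$, we have
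$$
X(x_+)-X(x_-)=-(8+o(1))\frac{\dot\e}{\sqrt\e}+O(\sqrt\e\,\|\dot f\|).
$$
On the other hand, $f'(x_\pm)=O(1)$. The differences $f'(x_+)-f'(x_-)$ and $f(x_+)-f(x_-)$ (modulo $2\pi$) are $O(\sqrt\e)$. So $X=Tu$ and Lemma B give
$$
X(x_+)-X(x_-)=O(\e^{1/4}\|\dot f\|).
$$
Therefore $|\dot\e|=O(\e^{3/4}\|\dot f\|)$ for every tangent vector near $\ba^0$. Short paths starting near $\ba^0$ stay near $\ba^0$. It follows that $\dwp(\ba,\ba^0)$ is at least a constant times $\e^{1/4}$. For $\ba=t\ba^0$, the number $\e$ is comparable with $\dist(\ba,\ba^0)$. \QED

\paragraph{Proof of Corollary \ref{cor_infinite}.}
A geometrically finite polynomial in $\partial\cH_d$ is not hyperbolic. So it has a parabolic cycle or a critical point with finite orbit. The polynomials with one of these properties form a countable union $\Sigma$ of proper algebraic subsets of $\C^{d-1}$.

(1) Let $F_n\in\cH_d$ tend to $F$. The corresponding Blaschke products satisfy $|f_n'(0)|\to|F'(0)|<1$. Hence a subsequence converges in $\cR_d$, and it is Cauchy by Theorem \ref{thm_main}.

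The family $z^d+bz^{d-1}$ $(b\in\C)$ meets $\cH_d$ in a bounded non-empty open set, whose boundary is uncountable. In this family no parabolic cycle persists. Nor does any finite orbit relation for the free critical point, since that point escapes for large $b$. So only countably many of the boundary points are geometrically finite.

(2) The tuples with exactly one point on the circle form the manifold $\cB_{d-1}\times\partial\D$, of dimension $2d-3$. A continuous injection would embed a closed ball of this dimension in $\Sigma$. But $\Sigma$ has topological dimension at most $2d-4$, by the countable sum theorem for closed sets. \QED

\section{Proof of Lemma A}\label{sec_A}

Let $\rho(x):=\min_j|e^{ix}+a_j|$. From \eqref{eq_angle} we obtain
$$
f'\ge1+\frac{\delta}{\rho^2},\qquad |f''|\le\frac{2f'}{\rho},\qquad
X=2\sum_j\Im\frac{\dot a_j}{e^{ix}+a_j}.
$$
In particular, $X=O(\rho^{-1})$ and $X'=O(\rho^{-2})$. Since one of the $a_j$ has modulus at most $r$, we also have $f'-1\ge(1-r)f'/2$.

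A constant $W$ satisfies $TW=-(f'-1)W$. Hence Proposition \ref{prop_formula} gives
$$
\|u\|_\infty\le\sup\frac{|X|}{f'-1}
=O\Big(\sup\frac{\rho}{\rho^2+\delta}\Big)=O(\delta^{-1/2}).
$$
Substituting $u=(u\circ f-X)/f'$ in \eqref{eq_basic}, we find
$$
|\dot\phi|\le\frac{|X'|}{f'}+\frac{2(\|u\|_\infty+|X|)}{\rho f'}
=O\Big(\frac{1+\rho\,\delta^{-1/2}}{\rho^2+\delta}\Big)
=O\Big(\frac{\delta^{-1/2}}{\sqrt{\rho^2+\delta}}\Big).
$$
Since $\int(\rho^2+\delta)^{-1}dm=O(\delta^{-1/2})$, this gives $\|\dot\phi\|_2^2=O(\delta^{-3/2})$. Finally, $L\ge\log\frac2{1+r}$, and Proposition \ref{prop_L2} completes the proof. \QED

\section{Proof of Lemma B}\label{sec_B}

In this section $f$ also denotes the Blaschke product acting on $\D$.

\paragraph{Extension to the disk.}
Differentiate $(u\circ f)/f'=u+X/f'$ in the sense of distributions. By \eqref{eq_basic}, the result is
$$
u'\circ f-u'=\dot\phi .
$$
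Both $u'$ and $\dot\phi$ have mean zero. So their harmonic extensions are $2\Re\Theta$ and $2\Re\psi$, where $\Theta$ and $\psi$ are holomorphic on $\D$ and vanish at $0$. Harmonic extension commutes with composition by $f$. This is clear for smooth functions, and it passes to distributions by approximation. Hence
\begin{equation}\label{eq_Theta}
\Theta\circ f-\Theta=\psi,\qquad\text{and so}\qquad \Theta=-\sum_{n=0}^\infty\psi\circ f^n .
\end{equation}

\paragraph{Estimate along radii.}
Put $N(w):=|w|/\sqrt{1-|w|^2}$. The Cauchy--Schwarz inequality gives $|\psi(w)|\le\|\dot\phi\|_2\,N(w)$. For $|w|=t$ we have $|f(w)|\le t(t+r)/(1+rt)$, and therefore
$$
N(f(w))^2\le\frac{(t+r)^2}{1+2rt+t^2}\,N(w)^2\le\frac{1+r}2\,N(w)^2 .
$$
Summing the series in \eqref{eq_Theta}, we get $|\Theta(w)|=O(\|\dot\phi\|_2\,N(w))$.

Let $v$ be the holomorphic function with $v(0)=0$ and $iw\,dv/dw=\Theta$. Then
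$$
|dv/dw|=O\big(\|\dot\phi\|_2\,(1-|w|)^{-1/2}\big).
$$
By the Hardy--Littlewood theorem \cite[Thm.\,5.1]{Du}, $v$ is $1/2$-H\"older on $\overline\D$ with constant $O(\|\dot\phi\|_2)$. On the circle, $u-2\Re v$ is constant. Since $\|\dot\phi\|_2\le\sqrt{\log d}\,\|\dot f\|$, the second inequality of the lemma follows.

By \eqref{eq_moments} and the invariance of $m$,
$$
\int(f'-1)\,u\,dm=-\int X\,dm=0 .
$$
As $f'>1$, the function $u$ vanishes somewhere. So the first inequality follows from the second. \QED

\medskip
In particular, $\|\dot f\|=0$ forces $X=Tu=0$, so \eqref{eq_def} is positive definite.

\section{Proof of Theorem \ref{thm_cusp} assuming Lemma C}\label{sec_cusp}

Let $d=2$, $\gamma:=2\pi p/q$ and $a=e^{i\gamma-2\pi y}$. Then $\e=\tanh\pi y$, and $x_0$ is constant along the ray. After a rotation we may assume that $x_0=0$, so that
$$
f(x)=x+\gamma+g(x),\qquad f'=1+P .
$$
We use the tangent vector $\e\,\partial_\e$, for which $X=\sin g$. Define
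$$
S(x):=\sin^2\frac{qx}2,\qquad
\xi(x):=-\frac2q\,\cot\frac{qx}2\,\log\Big|\cos\frac{qx}2\Big| .
$$
The function $\xi$ is continuous and $2\pi/q$-periodic, and $\xi(x)=x/2+O(x^3)$ at $0$.

\paragraph{Lemma C.}
{\it For every $\eta>0$ there is a constant $K_{\rm C}=K_{\rm C}(\eta,q)$ such that
$$
|u-\xi|\le\eta\,S+K_{\rm C}\,\e\qquad\text{for all }0<\e\le1/2 .
$$}

\paragraph{An exact formula.}
Let $x$ be one of the two preimages of the point $w+\gamma$, and put $\tau:=\tan(x/2)$. By \eqref{eq_g},
$$
\tau-\frac\e\tau=(1+\e)\tan\frac w2,\qquad
\frac1{f'(x)}=\frac12\Big(1+\frac{1-\e}{1+\e}\cdot\frac{\tau^2-\e}{\tau^2+\e}\Big).
$$
Eliminating $\tau$, we see that the two values of $1/f'$ are $(1\pm\sin\vartheta)/2$, where
$$
\tan\vartheta=A\sin\frac w2,\qquad A:=\frac{1-\e}{2\sqrt\e}.
$$
Let $w$ move with the conjugacy, so that $\dot w=u(w+\gamma)$. Then
$$
\sum_{f(x)=w+\gamma}\frac{\dot\phi(x)^2}{f'(x)}
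=\sum_\pm\frac{\dot\vartheta^2\cos^2\vartheta}{2(1\pm\sin\vartheta)}=\dot\vartheta^2 .
$$
Since $\dot A/A=-(1+\e)/(2(1-\e))$, integration over $w$ gives
\begin{equation}\label{eq_exact}
\|\dot\phi\|_2^2=\frac{\e}{(1-\e)^2}\int
\Bigg(\frac{\frac{1+\e}{1-\e}\sin\frac w2-u(w+\gamma)\cos\frac w2}{A^{-2}+\sin^2\frac w2}\Bigg)^2dm(w).
\end{equation}

\paragraph{Passing to the limit.}
Both $\xi$ and $S$ are invariant under translation by $\gamma$, and $S(w)\le q^2\sin^2(w/2)$. By Lemma C, the numerator in \eqref{eq_exact} differs from
$$
N_0(w):=\sin\frac w2-\xi(w)\cos\frac w2
$$
by at most $\eta q^2\sin^2(w/2)+O(\e)$, where the implicit constant depends on $\eta$ and $q$. The function $N_0/\sin^2(w/2)$ is bounded. The function $\e/(A^{-2}+\sin^2\frac w2)$ has $L^2$ norm $O(\e^{1/4})$. Letting $\e\to0$ and then $\eta\to0$, we obtain
\begin{equation}\label{eq_Iq}
\|\dot\phi\|_2^2\sim\frac{\e}{2\pi}\,I_q,\qquad
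I_q:=\int_0^{2\pi}\Big(1-\xi(w)\cot\frac w2\Big)^2\frac{dw}{\sin^2\frac w2}.
\end{equation}

\paragraph{The integral.}
Put $c:=\cot(qw/2)$ and $c_j:=\cot(w/2+\pi j/q)$ for $0\le j<q$. Differentiating the identity $\sum_jc_j=qc$ three times gives
\begin{align*}
\sum_j(1+c_j^2)&=q^2(1+c^2),\qquad \sum_jc_j(1+c_j^2)=q^3c\,(1+c^2),\\
\sum_jc_j^2(1+c_j^2)&=\Big(q^4c^2+\frac{q^4-q^2}3\Big)(1+c^2).
\end{align*}
Also $\xi=c\,\ell/q$, where $\ell:=\log(1+c^{-2})$. Sum the integrand of $I_q$ over the $q$ translates of $w$, and take $c$ as the variable. This gives
$$
I_q=4q\Big(J_1+\frac{1-q^{-2}}3\,J_2\Big),\qquad
J_1:=\int_0^\infty(1-c^2\ell)^2dc,\quad J_2:=\int_0^\infty c^2\ell^2\,dc .
$$

We use the classical values $\int_0^\infty\ell\,dc=\pi$ and $\int_0^\infty\ell\,(1+c^2)^{-1}dc=\pi\log2$. Integration by parts gives
$$
J_2=\frac43\int_0^\infty\frac{c^2\ell}{1+c^2}\,dc=\frac{4\pi}3(1-\log2).
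$$
The function $n:=1-c^2\ell$ satisfies $c\,dn/dc=2n-2/(1+c^2)$. Integrating by parts again, $J_1=-4J_1+4\int_0^\infty n\,(1+c^2)^{-1}dc$. Hence
$$
J_1=\frac{2\pi}5(2\log2-1).
$$

\paragraph{Conclusion.}
We have
$$
f'=(1+\e)\,\frac{\sin^2\frac x2+\e\cos^2\frac x2}{\sin^2\frac x2+\e^2\cos^2\frac x2},
\qquad\text{so}\qquad
L=\log\frac{(1+\sqrt\e)^2}{1+\e}\sim2\sqrt\e .
$$
Moreover, $\e\sim\pi y$ and $y\,\partial_y=(1+o(1))\,\e\,\partial_\e$. By \eqref{eq_Iq} and Proposition \ref{prop_L2},
$$
\|\partial_y\|^2\sim\frac{I_q}{4\sqrt\pi}\,y^{-3/2}.
$$
Thus $C_q^2=I_q/(4\sqrt\pi\,q)$, which is the stated value. \QED

\section{Proof of Lemma C}\label{sec_C}

We keep the notation of the previous section. Let
$$
k(x):=-2\cot\frac x2,\qquad
\kappa(x):=\frac1q\sum_{j=0}^{q-1}k(x+j\gamma)=-2\cot\frac{qx}2 .
$$
One step of $f$ is approximately $x\mapsto x+\gamma+\e k(x)$. The following proposition says that, after cancellation over $q$ steps, only the average $\kappa$ matters.

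\begin{prop}\label{prop_average}
Let $v$ be smooth and $2\pi/q$-periodic, with $v(0)=0$. There is a smooth function $\hat v$, independent of $\e$, such that
$$
T(v+\e\hat v)=2v'(0)\,X+\e\,\big(\kappa v'-\kappa'v-2v'(0)\kappa\big)+O(\e P)
$$
uniformly in $x$ and $0<\e\le1/2$.
\end{prop}

\paragraph{Proof.}
The function $\Lambda:=kv'-k'v-2v'(0)k$ is smooth on the circle, because its polar parts at $0$ cancel. We first show that
\begin{equation}\label{eq_onestep}
Tv=v(x+g)-v(x)-Pv=2v'(0)X+\e\Lambda+O(\e P).
\end{equation}
If $|x|\le\e$, then $\e P$ is comparable with $1$ and every term is bounded. If $\e\le|x|\le\pi$, then $\e P$ is comparable with $\e^2/x^2$. In this range $g$ and $X$ both equal $\e k+O(\e^3/|x|^3)$, and
$$
P=\e k'+O(\e^3/x^4),\qquad v(x)=O(|x|),\qquad g^2=O(\e^2/x^2).
$$
Taylor's formula now gives \eqref{eq_onestep}.

The average of $\Lambda$ over the rotations by multiples of $\gamma$ is $\bar\Lambda=\kappa v'-\kappa'v-2v'(0)\kappa$. So $R:=\bar\Lambda-\Lambda$ sums to zero over each orbit of the rotation. Therefore
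$$
\hat v(x):=\frac1q\sum_{j=0}^{q-1}j\,R(x+j\gamma)
\qquad\text{satisfies}\qquad
\hat v(x+\gamma)-\hat v(x)=R(x).
$$
Since $g=O(P)$, we get $T(\e\hat v)=\e R+O(\e P)$. Adding this to \eqref{eq_onestep} proves the proposition. \QED

\paragraph{A barrier.}
For $v=S$ we have $S'(0)=0$ and
$$
\kappa S'-\kappa'S=-q\Big(1+2\cos^2\frac{qx}2\Big)\le-1 .
$$
Hence
\begin{equation}\label{eq_barrier}
T(S+\e\hat S)\le-\e+O(\e P).
\end{equation}

\paragraph{An approximate solution.}
The function $\xi=\frac{\kappa}{2q}\log(1-S)$ is not smooth. For $\sigma>0$ we replace it by
$$
\xi_\sigma:=\frac{1+\sigma}{2q}\,\kappa\,\log\Big(1-\frac S{1+\sigma}\Big).
$$
This function is smooth and $2\pi/q$-periodic, with $\xi_\sigma(0)=0$ and $\xi_\sigma'(0)=1/2$. Using $\kappa\xi_\sigma'-\kappa'\xi_\sigma=\kappa^2(\xi_\sigma/\kappa)'$, we compute
$$
|\kappa\xi_\sigma'-\kappa'\xi_\sigma-\kappa|
=\frac{2\sigma\,|\sin\frac{qx}2\cos\frac{qx}2|}{\cos^2\frac{qx}2+\sigma}\le\sqrt\sigma .
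$$
Since $Tu=X$, Proposition \ref{prop_average} yields
\begin{equation}\label{eq_error}
|T(u-\xi_\sigma-\e\hat\xi_\sigma)|\le\e\sqrt\sigma+O(\e P),
\end{equation}
where the implicit constant depends on $\sigma$.

\paragraph{Comparison.}
Let $W:=\sqrt\sigma\,(S+\e\hat S)+M\e$, where $M$ is a constant. Then $T(M\e)=-M\e P$. By \eqref{eq_barrier}, the right side of \eqref{eq_error} is at most $-TW$ once $M=M(\sigma,q)$ is large. Proposition \ref{prop_formula} gives
$$
|u-\xi_\sigma|\le\sqrt\sigma\,S+O(\e).
$$
Finally,
$$
\frac{\xi_\sigma-\xi}{S}=\frac1{2q}\sum_{n\ge2}\big(1-(1+\sigma)^{1-n}\big)\frac{\kappa\,S^{n-1}}n ,
$$
and $|\kappa|S^{n-1}=2\sqrt{1-S}\,S^{n-3/2}=O(n^{-1/2})$. By dominated convergence, the sum tends to $0$ uniformly as $\sigma\to0$. Choosing $\sigma$ small in terms of $\eta$ proves Lemma C. \QED

\section{Proof of Theorem \ref{thm_Kahler}}\label{sec_Kahler}

For a tangent vector $V$, let $X_V$, $u_V$ and $\dot\phi_V$ be the associated functions. Let $J$ be the complex structure of $\cB_d$. A tilde denotes the conjugate function, which multiplies $e^{inx}$ by $-i\,\mathrm{sgn}(n)$.

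\paragraph{The complex structure.}
We claim that
\begin{equation}\label{eq_J}
\dot\phi_{JV}=\widetilde{\dot\phi_V}.
\end{equation}
This is the analogue of Kerckhoff's description of the complex structure on Teichm\"uller space (see \cite{NV}), and it has the same proof.

Let $F_t$, for $t$ in a small complex disk, be a holomorphic family in $\cH_d$ tangent to $V$. Let $\Psi_t$ conjugate $f_t$ on $\overline\D$ to $F_t$ on the closure of the basin of $0$. By Slodkowski's theorem \cite{S}, the holomorphic motion of the Julia set together with the fixed point $0$ extends to a holomorphic motion $k_t$ of $\C$. Then $\Psi_t^{-1}\circ k_t\circ\Psi_0$ is a quasiconformal self-map of $\D$ that fixes $0$ and has boundary values $h_t$. Its Beltrami coefficient is holomorphic in $t$, say $t\nu+O(t^2)$.

By \cite{AB}, the derivative of this map along the real $t$-axis is a continuous vector field $Y$ on $\overline\D$.It satisfies $\bar\partial Y=\nu$ and $Y(0)=0$, and $Y=izu_V$ on the circle. For $n\ge1$, Stokes' formula gives
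$$
\int_0^{2\pi}u_V\,e^{inx}dx=-\oint Yz^{n-2}dz=-2i\iint_\D\nu\,z^{n-2}\,dA .
$$
Replacing $V$ by $JV$ multiplies $\nu$ by $i$. Hence $u_{JV}$ and $\widetilde{u_V}$ differ by a constant. So the function $\Theta$ of Section \ref{sec_B} is multiplied by $-i$, and by \eqref{eq_Theta} so is $\psi$. This proves \eqref{eq_J}.

By Proposition \ref{prop_L2}, the metric is therefore Hermitian, with fundamental form
$$
\omega(V,W)=\frac1L\,\Omega(\dot\phi_V,\dot\phi_W),\qquad
\Omega(v_1,v_2):=\int\widetilde{v_1}\,v_2\,dm .
$$
The skew form $\Omega$ does not depend on $f$.

\paragraph{The exterior derivative at $z^d$.}
We use $s_1,\dots,s_{d-1}$ as real analytic coordinates. We consider vector fields that are constant in these coordinates, and extend all formulas complex linearly. By \eqref{eq_angle},
$$
f(x)=d\cdot x-2\sum_{k\ge1}\Im\frac{s_ke^{-ikx}}k ,
$$
and $s_k=O(|s|^2)$ for $k\ge d$. So at $s=0$ there is a basis $V_k$ $(0<|k|<d)$ of the complexified tangent space with $X_k=e^{ikx}$. At this point, Proposition \ref{prop_formula} and \eqref{eq_basic} give
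$$
u_k=-\sum_{n\ge0}d^{-n-1}e^{ikd^nx},\qquad \dot\phi_k=\frac{X_k'}d .
$$

In general, $\dot\phi_b=V_b(\log f')+(f''/f')\,u_b$. At $s=0$ we have $f''=0$, and $u_b$ depends continuously on $f$ in the uniform norm. Hence, at $s=0$,
$$
V_a\dot\phi_b=V_aV_b(\log f')+\frac{X_a''\,u_b}d .
$$
The first term is symmetric in $a$ and $b$. Also $\mathrm dL=0$ at $s=0$, since $L$ is maximal there. Therefore, for any three indices,
$$
\mathrm d\omega(V_{k_1},V_{k_2},V_{k_3})
=\frac1{d^2\log d}\sum_{(a,b,c)}\pm\,\Omega(X_a''u_b,\,X_c'),
$$
where $(a,b,c)$ runs over the permutations of $(k_1,k_2,k_3)$, taken with their signs. Each term is explicit:
$$
\Omega(X_a''u_b,\,X_c')=-a^2|c|\sum_{n\ge0,\ a+bd^n+c=0}d^{-n-1}.
$$

Let $d\ge3$ and take $(k_1,k_2,k_3)=(1,-1,d-1)$. The equation $a+bd^n+c=0$ has no solution with $b=1$ or $b=d-1$. For $b=-1$ its only solution is $n=1$. So only $(1,-1,d-1)$ and $(d-1,-1,1)$ contribute, with opposite signs, and
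$$
\mathrm d\omega(V_1,V_{-1},V_{d-1})
=\frac{(d-1)^2-(d-1)}{d^4\log d}=\frac{(d-1)(d-2)}{d^4\log d}\ne0 .
$$
Since $\omega$ is real analytic and $\cB_d$ is connected, $\mathrm d\omega$ does not vanish identically on any non-empty open set. \QED

\end{document}
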